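\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Largest Outcome Bounds for Random Clifford Measurements: Communication Complexity and Bell Violations}
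\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kretschmer et al.\ demonstrated an unconditional quantum advantage using a one-way communication problem in which Alice holds a Haar random state on $n$ qubits and Bob holds a random Clifford measurement. They showed that the number of classical bits needed to reach linear cross-entropy score $\varepsilon$ lies between $\min\{\Omega(\varepsilon^22^n),\varepsilon2^{n-O(\sqrt n)}\}$ and about $\varepsilon2^n/(n\ln^22)$.

We close this gap. The classical cost is $(1+o(1))\varepsilon2^n/(n\ln^22)$ throughout the range $n2^{-n}\ll\varepsilon\ll n$. The proof rests on two inequalities for a random stabilizer basis. For every state, the expected largest outcome probability is at most $(1+o(1))n2^{-n}\ln2$, which is the Haar value. For every traceless observable $O$, the expected largest diagonal entry is at most a constant times $n2^{-n}\|O\|_F$. The second inequality also shows that Clifford measurements on $n$ EPR pairs violate a Bell inequality by a factor $\Omega(2^n/n^2)$. This is within a factor $O(n^2)$ of the largest violation possible in dimension $2^n$.
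\end{abstract}

\section{Introduction}

A quantum message can be exponentially shorter than every classical message that serves the same purpose~\cite{BJK08}. Aaronson, Buhrman and Kretschmer~\cite{ABK24} proposed testing such a separation experimentally, under the name \emph{quantum information supremacy}. Kretschmer et al.~\cite{KGD25} carried out this proposal on a trapped-ion computer, using the following problem.

Let $N:=2^n$. A \emph{stabilizer basis} is a basis of $\C^N$ of the form $\{U^\dagger|z\rangle:z\in\F_2^n\}$, where $U$ is a Clifford unitary. Alice receives the description of a Haar random unit vector $\psi\in\C^N$. Bob independently receives a uniformly random stabilizer basis $L$. Alice sends one message, and Bob outputs some $s\in L$. The \emph{score} of the protocol is the linear cross-entropy
\[
\E\big[N|\ip{s}{\psi}|^2\big]-1.
\]
If Alice sends $\psi$ as $n$ qubits and Bob measures it in $L$, the score is $(N-1)/(N+1)$. Depolarizing noise scales the score down, so small scores are also of interest. Let $m(n,\varepsilon)$ be the least number of bits with which a classical protocol, allowed shared randomness, scores at least $\varepsilon$.

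\paragraph{The gap for Clifford measurements.}
Kretschmer et al.~\cite[Theorem~1]{KGD25} proved that
\begin{equation}\label{eq:old}
m(n,\varepsilon)\ge\min\big\{\Omega(\varepsilon^22^n),\ \varepsilon2^{n-O(\sqrt n)}\big\}.
\end{equation}
They also gave a classical protocol using about $\varepsilon2^n/(n\ln^22)$ bits, and left the tightening of the lower bound to future work. The two bounds differ by a superpolynomial factor for constant $\varepsilon$, and by an exponential factor for exponentially small $\varepsilon$.

\begin{question}\label{q:main}
What is the asymptotic value of $m(n,\varepsilon)$?
\end{question}

If Bob's basis is Haar random instead, a recent lower bound of Bernal and Tavakoli~\cite{BT26} matches the protocol to first order. A Haar random measurement needs exponentially many gates, however, while a Clifford measurement needs $O(n^2)$.

A classical Bob can output whichever element of $L$ looks best given the message, so a lower bound has to control a maximum over $2^n$ outcomes. Such maxima are usually bounded by high moments and a union bound. This works for independent random signs followed by a Hadamard transform~\cite{AC09} and for deep random circuits~\cite{HH26}. It cannot give a tight bound here. If $\psi$ is a stabilizer state and $s$ is a random stabilizer state, the $t$-th moment of $N|\ip{s}{\psi}|^2$ is $2^{t^2/2-O(t)}$ for $t\le n$ (see~\cite{GNW21}), whereas the Haar moment is at most $t!$. The union bound therefore loses a factor $2^{\Theta(\sqrt n)}$.

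The maximum load of a random linear hash function over $\F_2$ meets the same obstacle. There it was overcome by Alon et al.~\cite{ADMPT99}, and sharper bounds were later proved by Dhar and Dvir~\cite{DD24} and by Jaber, Kumar and Zuckerman~\cite{JKZ25}. Those works count the points of a set in the cosets of a random subspace. In our setting the summands are complex, and the random subspace is constrained to be Lagrangian.

We answer Question~\ref{q:main} by showing that the upper bound of~\cite{KGD25} is tight, including its leading constant. The same estimates show that Clifford measurements give nearly the largest possible Bell violations. Our results are asymptotic. We do not claim to improve the numerical bound of~\cite{KGD25} at $n=12$.

\subsection{Overview of the Proofs and Results}

In all statements below, $L$ is a uniformly random stabilizer basis, implied constants are absolute, and $o(1)$ refers to $n\to\infty$.

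\subsubsection{Upper bound for observables}

Let $O$ be a traceless Hermitian matrix, and suppose that $|\ev{s}{O}|$ is unusually large for some $s\in L$. Measuring a random Pauli operator on $s$ produces one of two states $s_+,s_-$, which lie in a new stabilizer basis. We show that both of them typically keep about half of the value of $s$. On the other hand, when $s$ is uniform in $L$, the pair $(s_+,s_-)$ is a uniform pair of distinct elements of the new basis. Hence, if a $\delta^2$ fraction of a typical basis has value $2t$, then about a $\delta$ fraction has value $t$.

Thus doubling the value squares its frequency, and after $\log_2n$ doublings the frequency is $2^{-n}$. Random refinement of a heavy bin and repeated squaring of a density both appear in the analysis of linear hashing~\cite{ADMPT99,DD24}. The new point is the even split of a signed quantity under a Pauli measurement.

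\begin{thm}\label{thm:obs}
For every traceless Hermitian matrix $O\in\C^{N\times N}$,
\[
\E_L\max_{s\in L}|\ev{s}{O}|\le\frac{722\,n}{2^n}\,\|O\|_F.
\]
\end{thm}

The factor $n$ is necessary, and the analogous statement for qudits of odd dimension is false; see Remark~\ref{rmk:obs}.

\subsubsection{The sharp constant for states}

Theorem~\ref{thm:obs} bounds the expected largest outcome probability of any state by $O(n/2^n)$. To find the constant, we study a Hadamard transform preceded by a random quadratic phase. We reveal the phase along a flag of subspaces and track an exponential moment on each coset. This is a tree version of the potential method of~\cite{GHSZ02,LW21,JKZ25}.

The logarithm of the potential has the right expectation, but we must also control its upward fluctuations. For this we use that the final potential does not depend on the flag. Averaging over flags divides the variance at codimension $j$ by $2^j$, which pays for the $2^j$ cosets at that level. A similar expansion property of subspaces underlies Rossman's threshold theorem~\cite{Ros20}.

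\begin{thm}\label{thm:state}
For $n\ge2$ and every unit vector $\psi\in\C^N$,
\[
\E_L\Big(2^n\max_{s\in L}|\ip{s}{\psi}|^2-n\ln2\Big)_+=O\big(n^{1/3}\ln^{2/3}n\big).
\]
\end{thm}

By~\eqref{eq:haar} below, no distribution on bases achieves a constant smaller than $\ln2$. By Jensen's inequality, the theorem gives every state an average min-entropy of at least $n-\log_2(n\ln2)-o(1)$ over the stabilizer bases. An uncertainty relation for Shannon entropy in these bases was proved in~\cite{KZG16}.

\subsubsection{Classical communication}

As in~\cite{KGD25}, we associate a matrix with each message and bound the score through its operator norm and its Frobenius norm. Theorem~\ref{thm:state} controls the first norm and removes the loss $2^{O(\sqrt n)}$ in~\eqref{eq:old}. Theorem~\ref{thm:obs} controls the second and removes the term $\varepsilon^22^n$.

\begin{thm}\label{thm:comm}
Suppose that $\varepsilon=\varepsilon(n)$ satisfies $\varepsilon2^n/n\to\infty$ and $\varepsilon/n\to0$. Then
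\[
m(n,\varepsilon)=(1+o(1))\frac{\varepsilon2^n}{n\ln^22}.
\]
\end{thm}

For $\varepsilon=O(n2^{-n})$, a constant number of bits suffices. The upper bound holds for every distribution of Bob's basis, so Clifford measurements are asymptotically the hardest choice. Moreover, the classical cost exceeds $n$ bits once $\varepsilon$ is a large enough multiple of $n^22^{-n}$. The bound~\eqref{eq:old} shows this only for $\varepsilon=\Omega(\sqrt n\,2^{-n/2})$.

\subsubsection{Bell violations}

Now give two noncommunicating players independent uniform stabilizer bases $L,L'$, and let them output $s\in L$ and $s'\in L'$. For a correlation $p(s,s'\mid L,L')$, define
\[
\mathcal B(p):=\E_{L,L'}\sum_{s\in L,\,s'\in L'}p(s,s'\mid L,L')\big(N|\ip{s}{s'}|^2-1\big).
\]
A correlation is \emph{local} if it is a mixture of deterministic strategies. The value of a deterministic strategy is $1/N$ times the inner product of two matrices, and Theorem~\ref{thm:obs} bounds their Frobenius norms.

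\begin{thm}\label{thm:bell}
The maximum of $|\mathcal B(p)|$ over local correlations is $\Theta(n^2/2^n)$. Clifford measurements on $n$ EPR pairs attain $\mathcal B(p)=(N-1)/(N+1)$.
\end{thm}

The ratio $\Theta(N/\ln^2N)$ matches the violation that Buhrman et al.~\cite{BRSW12} obtained from the Khot--Vishnoi game with non-Clifford measurements. No Bell inequality has a violation larger than $O(N)$ in local dimension $N$~\cite{JPPVW10}. Bankston~\cite{Ban22} earlier obtained large nonlocality from Clifford measurements by spectral methods. We are not aware of an earlier Clifford violation of size $2^n/\mathrm{poly}(n)$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and proves two facts about stabilizer bases. Sections~\ref{sec:obs} and~\ref{sec:state} prove Theorems~\ref{thm:obs} and~\ref{thm:state}, independently of each other. Sections~\ref{sec:comm} and~\ref{sec:bell} prove Theorems~\ref{thm:comm} and~\ref{thm:bell}. One martingale estimate is deferred to Appendix~\ref{app:small}.

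\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $x_+:=\max\{x,0\}$, $\ii:=\sqrt{-1}$ and $\|A\|_F:=\sqrt{\Tr A^\dagger A}$. Let $H_N:=\sum_{j=1}^N1/j=n\ln2+O(1)$. Basis vectors are considered up to a phase.

A standard complex Gaussian vector $g\in\C^N$ can be written as $\|g\|\phi$, where $\phi$ is Haar random and independent of $\|g\|$. In any orthonormal basis $L$, the variables $|\ip{s}{g}|^2$ are independent exponentials of mean $1$. Their maximum has mean $H_N$, and $\E\|g\|^2=N$. Therefore
\begin{equation}\label{eq:haar}
\E_\phi\,N\max_{s\in L}|\ip{s}{\phi}|^2=H_N.
\end{equation}

\subsection{Stabilizer bases}

Let $\cP$ be the set of the $2N^2$ Hermitian Pauli operators $\pm\sigma_1\otimes\cdots\otimes\sigma_n$, where $\sigma_a\in\{I,X,Y,Z\}$. A unitary is Clifford if conjugation by it permutes $\cP$. Up to phases, the Clifford unitaries form a finite group, which is transitive on stabilizer bases and on $\cP\setminus\{\pm I\}$. For a stabilizer basis $L$, let $\cP_L$ be the set of the $2N$ elements of $\cP$ that are diagonal in $L$.

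\begin{lemma}\label{lem:second}
For every traceless Hermitian $O$, we have $\E_L\sum_{s\in L}\ev{s}{O}^2=\|O\|_F^2/(N+1)$.
\end{lemma}

\begin{proof}
The sum is the squared norm of the orthogonal projection of $O$ onto the span of $\cP_L$. Up to sign, the Pauli operators form an orthogonal basis of $\C^{N\times N}$. By transitivity, each one other than $\pm I$ lies in $\cP_L$ with probability $(N-1)/(N^2-1)$.
\end{proof}

For $P\in\cP\setminus\cP_L$ and $s\in L$, define
\[
s_\pm:=\frac{s\pm Ps}{\sqrt2},\qquad L^P:=\{s_+,s_-:s\in L\}.
\]

\begin{lemma}\label{lem:pair}
The set $L^P$ is a stabilizer basis. Moreover, if $P$ is uniform in $\cP\setminus\cP_L$, then the following hold.
\begin{enumerate}
\item[(a)] For fixed $L$ and $s\in L$, the vector $Ps$ is uniform in $L\setminus\{s\}$.
\item[(b)] If $L$ is uniform and $s$ is uniform in $L$, then $L^P$ is uniform. Given $L^P$, the pair $(s_+,s_-)$ is a uniform ordered pair of distinct elements of $L^P$.
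\end{enumerate}
\end{lemma}

\begin{proof}
For the first two claims, we may assume that $L$ is the computational basis. Then $P$ is a phase times $X^aZ^b$ with $a\in\F_2^n\setminus\{0\}$, and $a$ is uniform when $P$ is. This gives~(a). The CNOT, controlled-$Z$ and phase gates preserve $L$, and conjugating by them turns $P$ into $X\otimes I\otimes\cdots\otimes I$. In that case, $L^P$ is the image of $L$ under a Hadamard gate on the first qubit.

In~(b), the distribution of $(L^P,s_+,s_-)$ is Clifford invariant. The affine permutations of $\F_2^n$ are Clifford unitaries, and they are transitive on ordered pairs of distinct computational basis vectors. Hence the Clifford group is transitive on triples consisting of a stabilizer basis and two distinct elements of it. The distribution is therefore uniform on these triples.
\end{proof}

\section{Upper Bounds for Observables}\label{sec:obs}

In this section $O$ is a fixed traceless Hermitian matrix, scaled so that $\|O\|_F=1$. For a unit vector $s$, define
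\[
h(s):=N|\ev{s}{O}|+N\ev{s}{O^2}.
\]
The second term is included because it controls the fluctuations of both terms under a Pauli measurement.

For $0\le k\le n$, let $h_k(L)$ be the average of the $2^{n-k}$ largest values of $h$ on $L$, and let $\beta_k:=\E_Lh_k(L)$. Our goal is to bound $\beta_n=\E_L\max_{s\in L}h(s)$. Let $q_L(t)$ be the fraction of $s\in L$ with $h(s)>t$. Then
\begin{equation}\label{eq:layer}
h_k(L)=\int_0^\infty\min\{1,2^kq_L(t)\}\,dt.
\end{equation}
The average of $N\ev{s}{O^2}$ over any basis is $1$. By Lemma~\ref{lem:second} and Cauchy--Schwarz, the mean of $N|\ev{s}{O}|$ over uniform $L$ and $s\in L$ is at most $1$. Thus
\begin{equation}\label{eq:base}
\beta_0\le2,\qquad\beta_1\le2\beta_0\le4.
\end{equation}

We first show that a random Pauli measurement splits $h(s)$ almost evenly.

\begin{lemma}\label{lem:split}
Fix $L$ and $s\in L$, and let $P$ be uniform in $\cP\setminus\cP_L$. Then
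\[
\E_P\min\{h(s_+),h(s_-)\}\ge\frac{h(s)}2-h_0(L)-3\sqrt{h(s)}.
\]
\end{lemma}

\begin{proof}
For every Hermitian matrix $A$,
\[
\ev{s_\pm}{A}=\tfrac12\ev{s}{A}+\tfrac12\ev{Ps}{A}\pm\re\ev{s}{AP}.
\]
Applying this identity to $O$ and $O^2$, we get, for both signs,
\begin{equation}\label{eq:split}
h(s_\pm)\ge\tfrac12h(s)-\tfrac12h(Ps)-N|\ev{s}{OP}|-N|\ev{s}{O^2P}|.
\end{equation}
By Lemma~\ref{lem:pair}(a), we have $\E_Ph(Ps)\le\frac N{N-1}h_0(L)\le2h_0(L)$. The same lemma gives
\[
\E_P\,N^2|\ev{s}{AP}|^2\le\frac{N^2}{N-1}\sum_{s'\in L}|\langle s|A|s'\rangle|^2\le2N\ev{s}{A^2}.
\]
The eigenvalues of $O$ lie in $[-1,1]$, so $O^4\preceq O^2$. Hence the right side is at most $2h(s)$ for both $A=O$ and $A=O^2$. The last two terms subtracted in~\eqref{eq:split} therefore have total expectation at most $2\sqrt{2h(s)}\le3\sqrt{h(s)}$.
\end{proof}

Next we use that $s_+$ and $s_-$ are rarely both large.

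\begin{lemma}\label{lem:double}
Let $0\le j,k\le n$ be integers with $k\le2j$. Then $\beta_k\le2\beta_j+6\sqrt{\beta_k}+4$.
\end{lemma}

\begin{proof}
We compare two distributions on triples $(L,s,P)$. In both, $L$ is uniform, and given $(L,s)$ the operator $P$ is uniform in $\cP\setminus\cP_L$. Under $\pi$, the vector $s$ is uniform in $L$. Under $\nu$, it is uniform among the $2^{n-k}$ elements of $L$ with the largest values of $h$, with ties broken in a fixed way. Then $\nu\le2^k\pi$ pointwise.

The basis $L^P$ depends only on $(L,P)$, so it has the same uniform distribution under $\nu$ and $\pi$. Consequently, the bound $\nu\le2^k\pi$ survives conditioning on $L^P$. Write $M:=\min\{h(s_+),h(s_-)\}$. By Lemma~\ref{lem:pair}(b), for every stabilizer basis $L'$ and every $t\ge0$,
\[
\Pr_\nu[M>t\mid L^P=L']\le\min\{1,2^kq_{L'}(t)^2\}\le\min\{1,2^jq_{L'}(t)\}.
\]
The last step uses $k\le2j$ and $\min\{1,x^2\}\le\min\{1,x\}$ for $x\ge0$. Integrating over $t$ with~\eqref{eq:layer} and averaging over $L'$ gives $\E_\nu M\le\beta_j$.

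On the other hand, $\E_\nu h(s)=\beta_k$. Lemma~\ref{lem:split} and Jensen's inequality give
\[
\E_\nu M\ge\frac{\beta_k}2-\beta_0-3\sqrt{\beta_k}.
\]
The lemma follows from $\beta_0\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
For $k\le2j$, Lemma~\ref{lem:double} gives $(\sqrt{\beta_k}-3)^2\le2\beta_j+13$, so $\sqrt{\beta_k}\le\sqrt{2\beta_j}+7$. Since $17\sqrt2>24$, it follows that
\[
\sqrt{\beta_k}+17\le\sqrt2\,\big(\sqrt{\beta_j}+17\big).
\]
Apply this along the indices $\min\{2^r,n\}$ for $0\le r\le\lceil\log_2n\rceil$. By~\eqref{eq:base}, the starting value is $\sqrt{\beta_1}+17\le19$. We obtain $\sqrt{\beta_n}\le19\sqrt{2n}$, that is, $\beta_n\le722n$. Since $N|\ev{s}{O}|\le h(s)$, the theorem follows.
\end{proof}

\begin{rmk}\label{rmk:obs}
For a density matrix $\rho$, the choice $O=\rho-I/N$ gives the two-sided estimate
\[
\E_L\max_{s\in L}\big|N\ev{s}{\rho}-1\big|\le722\,n\sqrt{\Tr\rho^2}.
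\]
By~\eqref{eq:haar}, the left side is at least $H_N-1$ for some pure state, so the factor $n$ is needed.

For $n$ qudits of odd prime dimension $p$, put $N=p^n$ and let $\Pi$ be the parity operator $|x\rangle\mapsto|{-x}\rangle$. It has trace $1$ and Frobenius norm $\sqrt N$. Every stabilizer basis contains a vector fixed by $\Pi$, namely the one whose Wigner function is nonzero at the origin~\cite{Gro06}. So the analogue of Theorem~\ref{thm:obs} fails for $\Pi-I/N$ by an exponential factor.
\end{rmk}

\section{The Asymptotically Optimal Bound for States}\label{sec:state}

Let $G:=\F_2^n$. Let $\cQ$ be the group of maps $Q:G\to\Z_4$ for which there is a symmetric bilinear form $B_Q:G\times G\to\F_2$ with
\[
Q(x+y)=Q(x)+Q(y)+2B_Q(x,y).
\]
Take any basis $e_1,\ldots,e_n$ of $G$, with coordinates $x_a\in\{0,1\}$. The elements of $\cQ$ are exactly the maps
\begin{equation}\label{eq:coords}
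Q(x)=\sum_ac_ax_a+2\sum_{a<b}c_{ab}x_ax_b,\qquad c_a\in\Z_4,\quad c_{ab}\in\F_2,
\end{equation}
where $c_a=Q(e_a)$ and $c_{ab}=B_Q(e_a,e_b)$. From now on $Q$ is uniform in $\cQ$. In every basis, its coefficients are then independent and uniform.

Fix a function $f:G\to\C$. For an affine subspace $A\subseteq G$, define its mass and its potential by
\[
\mu_A:=\sum_{x\in A}|f(x)|^2,\qquad
\Phi_A(Q):=\E_{z,k}\exp\Big(2\re\sum_{x\in A}f(x)\,\ii^{\,Q(x)+2z\cdot x+k}\Big),
\]
where $z\in G$ and $k\in\Z_4$ are independent and uniform. Jensen's inequality gives $\Phi_A\ge1$. If $f(x)=a+b\ii$ with $a,b$ real, then for every $Q$,
\begin{equation}\label{eq:leaf}
\Phi_{\{x\}}=\tfrac12(\cosh2a+\cosh2b)=\cosh(a+b)\cosh(a-b)\le e^{|f(x)|^2}.
\end{equation}
We will show that $\ln\Phi_G$ rarely exceeds $\mu_G$ by much. We begin with the effect of merging two cosets.

\begin{lemma}\label{lem:merge}
Let $V'$ be a hyperplane of a subspace $V\subseteq G$. Let $A$ be a coset of $V$, and let $A_0,A_1$ be the two cosets of $V'$ in $A$. Then $\Phi_A$ depends only on the restriction $Q|_V$, and
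\[
\E\big[\Phi_A\bigm|Q|_{V'}\big]=\Phi_{A_0}\Phi_{A_1},\qquad
\Phi_A-1\ge(\Phi_{A_0}-1)+(\Phi_{A_1}-1).
\]
\end{lemma}

\begin{proof}
Choose $e\in V\setminus V'$ and $y\in A_0$. Let $\mathcal A$ be the group of maps $V'\to\Z_4$ of the form $v\mapsto c+2\ell(v)$, where $c\in\Z_4$ and $\ell$ is linear. For $\alpha\in\mathcal A$ and $u\in\{0,1\}$, put
\[
F_u(\alpha):=2\re\sum_{v\in V'}f(y+ue+v)\,\ii^{\,Q(v)+\alpha(v)}.
\]
These functions depend only on $Q|_{V'}$, and $F_u(\alpha+2)=-F_u(\alpha)$.

The exponent $Q(x)+2z\cdot x+k$ equals $Q(v)+\alpha(v)$ at $x=y+v$, and it equals $Q(v)+\alpha(v)+\kappa(v)+2\sigma$ at $x=y+e+v$. Here
\begin{gather*}
\alpha(v):=Q(y)+2B_Q(y,v)+2z\cdot(y+v)+k,\\
\kappa(v):=Q(e)+2B_Q(e,v),\qquad\sigma:=z\cdot e+B_Q(e,y).
\end{gather*}
For fixed $Q$ and uniform $(z,k)$, the pair $(\alpha,\sigma)$ is uniform in $\mathcal A\times\F_2$. Averaging over $\sigma$ and then using the symmetry $\alpha\mapsto\alpha+2$ gives
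\[
\Phi_A=\E_\alpha\big[\cosh F_0(\alpha)\cosh F_1(\alpha+\kappa)\big],\qquad
\Phi_{A_u}=\E_\alpha\cosh F_u(\alpha).
\]
The shift $\kappa$ is determined by $Q|_V$, which proves the first claim. Given $Q|_{V'}$, the shift is uniform in $\mathcal A$, as one sees from~\eqref{eq:coords} in a basis containing $e$ and a basis of $V'$. This proves the identity. The inequality follows from $ab-1\ge(a-1)+(b-1)$ for $a,b\ge1$.
\end{proof}

The next lemma says that a coset of small mass rarely has a large potential. It is a tree version of the quadratic tail bound of~\cite{JKZ25}, and we prove it in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
For every affine subspace $A$, we have $\E(1-1/\Phi_A)^2\le16\mu_A^2$.
\end{lemma}

A \emph{flag} is a chain $\cV=(V_0\supset V_1\supset\cdots\supset V_n)$ of subspaces of $G$ in which $V_j$ has codimension $j$. For a uniformly random flag, a fixed nonzero vector lies in $V_j$ with probability at most $2^{-j}$.

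\begin{lemma}\label{lem:flag}
Fix $j$. For each flag $\cV$, let $g_\cV:\cQ\to\mathbb R$ depend only on $Q|_{V_j}$. Then
\[
\Var_Q\big(\E_\cV g_\cV\big)\le2^{-j}\,\E_\cV\Var_Q(g_\cV).
\]
\end{lemma}

\begin{proof}
Let $\cQ_V$ be the subgroup of forms that vanish on $V$. Any two subspaces $V,V'$ are coordinate subspaces in a common basis. In that basis, $\cQ_V$ is generated by the monomials of~\eqref{eq:coords} that involve a coordinate outside $V$. Hence $\cQ_V+\cQ_{V'}=\cQ_{V\cap V'}$.

Let $\chi$ be a nontrivial character of $\cQ$. The subspaces $V$ for which $\chi$ is trivial on $\cQ_V$ include $G$ and are closed under intersection. So there is a smallest one, $V_\chi$. It is nonzero, because $\cQ_{\{0\}}=\cQ$.

The function $g_\cV$ is invariant under translation by $\cQ_{V_j}$. Its Fourier coefficient at $\chi$ therefore vanishes unless $V_\chi\subseteq V_j$, an event of probability at most $2^{-j}$. By Cauchy--Schwarz,
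\[
|\E_\cV\,\widehat{g_\cV}(\chi)|^2\le2^{-j}\,\E_\cV|\widehat{g_\cV}(\chi)|^2.
\]
Sum over the nontrivial characters and apply Parseval's identity.
\end{proof}

\begin{prop}\label{prop:potential}
Suppose that $\mu:=\mu_G\ge2$, and let $\Gamma_f:=(\ln\Phi_G-\mu)_+$. Then $\E\Gamma_f=O(\ln\mu)$ and $\E\Gamma_f^2=O(\mu)$.
\end{prop}

\begin{proof}
Fix a flag. For $0\le j<n$ and a coset $A$ of $V_j$, let $A_0,A_1$ be the two cosets of $V_{j+1}$ in $A$. Define
\[
R_A:=\frac{\Phi_A}{\Phi_{A_0}\Phi_{A_1}},\qquad
\xi_A:=2\big(\sqrt{R_A}-1\big),\qquad
\Xi_j:=\sum_{A\in G/V_j}\xi_A.
\]
Since $\ln R_A\le\xi_A$, telescoping and~\eqref{eq:leaf} give
\begin{equation}\label{eq:telescope}
\ln\Phi_G\le\mu+\sum_{j<n}\Xi_j.
\end{equation}
Lemma~\ref{lem:merge} gives $\E_QR_A=1$, and therefore
\begin{equation}\label{eq:selfbound}
\E_Q\xi_A^2=8\big(1-\E_Q\sqrt{R_A}\big)=-4\,\E_Q\xi_A.
\end{equation}
In particular, $d_j:=-\E_\cV\E_Q\Xi_j$ is nonnegative.

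We first bound $d_j$ from above. The inequality in Lemma~\ref{lem:merge} implies that
\[
1-\sqrt{R_A}\le(1-R_A)_+\le(1-1/\Phi_{A_0})(1-1/\Phi_{A_1}).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:small}, we get $-\E_Q\xi_A\le\min\{2,32\mu_{A_0}\mu_{A_1}\}$. Also,
\[
\E_\cV\sum_{A\in G/V_j}\mu_{A_0}\mu_{A_1}
\le\frac12\sum_{x\ne y}|f(x)|^2|f(y)|^2\Pr_\cV[x+y\in V_j]\le\frac{\mu^2}{2^{j+1}}.
\]
There are $2^j$ cosets of $V_j$, so
\begin{equation}\label{eq:drift}
d_j\le\min\{2^{j+1},\,16\mu^22^{-j}\}.
\end{equation}

Now we average over the flag. Let $W_j:=\E_\cV\Xi_j+d_j$, a function of $Q$ with mean zero. For each flag, $\Xi_j$ depends only on $Q|_{V_j}$. Lemma~\ref{lem:flag}, Cauchy--Schwarz over the $2^j$ cosets, and~\eqref{eq:selfbound} give
\[
\E_QW_j^2\le2^{-j}\,\E_\cV\Var_Q(\Xi_j)\le\E_\cV\sum_{A\in G/V_j}\E_Q\xi_A^2=4d_j.
\]
The left side of~\eqref{eq:telescope} does not depend on the flag. Averaging that inequality therefore yields
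\[
\Gamma_f\le\sum_{j<n}(W_j-d_j)_+.
\]
The $j$-th summand has $L^2$ norm at most $2\sqrt{d_j}$. It also has mean at most $1$: it vanishes if $d_j=0$, and $(w-d)_+\le w^2/(4d)$ for $d>0$. By~\eqref{eq:drift},
\begin{align*}
\E\Gamma_f&\le\sum_{j\ge0}\min\{1,\,8\mu2^{-j/2}\}=O(\ln\mu),\\
(\E\Gamma_f^2)^{1/2}&\le\sum_{j\ge0}\min\{2^{(j+3)/2},\,8\mu2^{-j/2}\}=O(\sqrt\mu).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
Let $U_Q$ be the map $|x\rangle\mapsto\ii^{Q(x)}|x\rangle$ followed by a Hadamard gate on every qubit. By~\eqref{eq:coords}, it is a Clifford unitary. If $U$ is an independent uniform Clifford unitary, then $U_QU$ is also uniform. Conditioning on $U$ and replacing $\psi$ by $U\psi$, it suffices to bound $\E_Q(M^2-\ln N)_+$ for every unit vector $\psi$, where
\[
M:=\sqrt N\max_z|\langle z|U_Q|\psi\rangle|=\max_z\Big|\sum_x\psi(x)\,\ii^{\,Q(x)+2z\cdot x}\Big|.
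\]

Put $\Lambda:=\ln(4N)\ge2$, and let $J$ be a positive integer. For $0\le a<J$, let $f_a:=\sqrt\Lambda\,e^{\ii\pi a/(2J)}\psi$, which has mass $\Lambda$. Set $\Gamma:=\max_a\Gamma_{f_a}$.

The numbers $\ii^ke^{\ii\pi a/(2J)}$ are the $4J$-th roots of unity. For each $Q$, one of them rotates the sum attaining $M$ to within angle $\pi/(4J)$ of the positive real axis. For that choice of $a$, we keep a single one of the $4N$ terms in the potential of $f_a$ and obtain
\[
2\sqrt\Lambda\,M\cos\frac{\pi}{4J}-\Lambda\le\ln\Phi_G\le\Lambda+\Gamma.
\]
Since $\tan(\pi/(4J))\le1/J$, it follows that
\[
M^2\le(1+J^{-2})\Big(\Lambda+\Gamma+\frac{\Gamma^2}{4\Lambda}\Big).
\]
Bound $\Gamma$ and $\Gamma^2$ by the corresponding sums over $a$, and apply Proposition~\ref{prop:potential}. This gives
\[
\E_Q(M^2-\ln N)_+\le\ln4+\Lambda J^{-2}+O(J\ln\Lambda).
\]
The choice $J=\lceil(\Lambda/\ln\Lambda)^{1/3}\rceil$ proves the theorem.
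\end{proof}

\section{Tight Bounds for Classical Communication}\label{sec:comm}

Define
\[
K_n:=\max_{\|\psi\|=1}\E_L\,N\max_{s\in L}|\ip{s}{\psi}|^2.
\]
By~\eqref{eq:haar} and Theorem~\ref{thm:state},
\begin{equation}\label{eq:K}
H_N\le K_n\le(1+o(1))\,n\ln2.
\end{equation}
We first restate our two inequalities in terms of a player who picks an element of $L$.

\begin{lemma}\label{lem:select}
Let $(L,s)$ be any random pair in which $L$ is uniform and $s\in L$. Then $\Delta:=N\,\E\proj{s}-I$ satisfies
\[
\Tr\Delta=0,\qquad\Delta\preceq K_nI,\qquad\|\Delta\|_F\le722n.
\]
\end{lemma}

\begin{proof}
The trace is zero by definition. For a unit vector $\psi$, we have $\ev{\psi}{\Delta}=N\,\E|\ip{s}{\psi}|^2-1\le K_n$. Finally, Theorem~\ref{thm:obs} applied to $\Delta$ gives $\|\Delta\|_F^2=N\,\E\ev{s}{\Delta}\le722n\|\Delta\|_F$.
\end{proof}

The passage from these norm bounds to a bound on the score follows the approach of~\cite{KGD25}.

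\begin{prop}\label{prop:lower}
Every classical protocol with $m\ge1$ bits has score at most
\[
\frac{K_n\,m\ln2+722\,n\sqrt{2m\ln2}}{N}.
\]
\end{prop}

\begin{proof}
By averaging, we may fix the random coins of the protocol. For each of the at most $2^m$ messages $c$, let $\Delta_c$ be the matrix of Lemma~\ref{lem:select} for Bob's output on that message. The two inputs are independent, so the score is at most
\[
\E_\psi\max_c\ev{\psi}{\Delta_c}=\frac1N\,\E_g\max_c\ev{g}{\Delta_c},
\]
where $g$ is a standard complex Gaussian vector.

Put $R:=722n$, and let $0<t<1/K_n$. The eigenvalues $\lambda_a$ of $\Delta_c$ sum to zero and are at most $K_n$. For $0\le x_0<1$ and $x\le x_0$, we have $-\ln(1-x)-x\le x^2/(2(1-x_0))$. Hence
\[
\ln\E_g\,e^{t\ev{g}{\Delta_c}}=\sum_a\big(-\ln(1-t\lambda_a)-t\lambda_a\big)\le\frac{t^2R^2}{2(1-tK_n)}.
\]
Bounding the largest exponential by the sum over $c$ and using Jensen's inequality, we get
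\[
\E_g\max_c\ev{g}{\Delta_c}\le\frac{m\ln2}{t}+\frac{R^2}{2(1/t-K_n)}.
\]
For $1/t=K_n+R/\sqrt{2m\ln2}$, the right side equals $K_nm\ln2+R\sqrt{2m\ln2}$.
\end{proof}

The matching upper bound is due to Kretschmer et al.~\cite{KGD25}. We include a proof in order to cover our whole range of $\varepsilon$.

\begin{prop}\label{prop:upper}
For every distribution of Bob's basis and every $m\ge1$, some classical protocol with $m$ bits has score at least $(H_N-1)(1-2^{-m/N}-1/N)$.
\end{prop}

\begin{proof}
The players share $2^m$ independent Haar random vectors $\phi_c$. Alice sends the index of the vector $\phi$ among them that maximizes $|\ip{\phi}{\psi}|$. Bob outputs the $s\in L$ that maximizes $|\ip{s}{\phi}|$.

Let $\gamma:=\E|\ip{\phi}{\psi}|^2\ge1/N$. The variables $(1-|\ip{\phi_c}{\psi}|^2)^{N-1}$ are independent and uniform in $[0,1]$, so their minimum has mean $1/(2^m+1)$. By Jensen's inequality,
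\[
1-\gamma\le(2^m+1)^{-1/(N-1)}\le2^{-m/N}.
\]
The joint distribution of $(\psi,\phi)$ is unitarily invariant. Hence $\phi$ is Haar random and
\[
\E\big[\proj{\psi}\bigm|\phi\big]=\eta\proj{\phi}+(1-\eta)\frac IN,\qquad\eta:=\frac{N\gamma-1}{N-1}\ge\gamma-\frac1N.
\]
By~\eqref{eq:haar}, the score is $\eta(H_N-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Suppose that a protocol with $m\ge1$ bits scores at least $\varepsilon$. Proposition~\ref{prop:lower} and~\eqref{eq:K} give
\[
\frac{\varepsilon N}{n}\le(1+o(1))\,m\ln^22+O(\sqrt m).
\]
The left side tends to infinity, so $m\to\infty$. Therefore $m\ge(1-o(1))\varepsilon N/(n\ln^22)$.

Conversely, fix $\delta>0$ and let $m:=\lceil(1+\delta)\varepsilon N/(n\ln^22)\rceil$. The assumptions on $\varepsilon$ give $m\to\infty$ and $m=o(N)$. The score in Proposition~\ref{prop:upper} is then at least $(1-o(1))\,nm\ln^22/N$, which exceeds $\varepsilon$ for large $n$. Since $\delta$ is arbitrary, the theorem follows.
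\end{proof}

\section{Bell Violations for Clifford Measurements}\label{sec:bell}

\begin{proof}[Proof of Theorem~\ref{thm:bell}]
By convexity, the local maximum is attained by deterministic strategies $s(L)$ and $s'(L')$. Let $\Delta$ and $\Delta'$ be their matrices from Lemma~\ref{lem:select}. Since $L$ and $L'$ are independent,
\[
\mathcal B(p)=\frac1N\Tr\big((I+\Delta)(I+\Delta')\big)-1=\frac{\Tr(\Delta\Delta')}{N}.
\]
By Cauchy--Schwarz, $|\mathcal B(p)|\le(722n)^2/N$. For the reverse bound, take a vector $\psi$ attaining $K_n$, and let both players output a basis element of largest overlap with $\psi$, breaking ties in the same way. Then $\Delta=\Delta'$ and $\|\Delta\|_F\ge\ev{\psi}{\Delta}\ge H_N-1$, so $\mathcal B(p)=\Omega(n^2/N)$.

For the quantum strategy, the players share $N^{-1/2}\sum_x|x\rangle|x\rangle$. The first player measures in $L$. The second measures in the complex conjugate of $L'$ and outputs $s'$ on outcome $\overline{s'}$. This is also a stabilizer basis, because complex conjugation preserves $\cP$. The resulting correlation is $p(s,s'\mid L,L')=|\ip{s}{s'}|^2/N$. Since $\sum_{s\in L}|\ip{s}{s'}|^2=1$, we obtain
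\[
\mathcal B(p)=\E_{L,L'}\sum_{s\in L,\,s'\in L'}\Big(|\ip{s}{s'}|^2-\frac1N\Big)^2=N\cdot\frac{1-1/N}{N+1}=\frac{N-1}{N+1},
\]
where we applied Lemma~\ref{lem:second} to $\proj{s'}-I/N$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:state} also determines how much noise makes the Clifford measurements compatible. Suppose that the noisy effects $E_{s|L}:=\eta\proj{s}+(1-\eta)I/N$ are jointly measurable. This means that $E_{s|L}=\sum_\lambda p(s\mid L,\lambda)G_\lambda$ for a single POVM $(G_\lambda)$ and some conditional probabilities $p$. Then
\[
1+\eta(N-1)=\E_L\sum_{s\in L}\ev{s}{E_{s|L}}\le\sum_\lambda\E_L\max_{s\in L}\ev{s}{G_\lambda}\le\frac{K_n}N\sum_\lambda\Tr G_\lambda=K_n.
\]
Conversely, the model of Wiseman, Jones and Doherty~\cite{WJD07} makes all bases jointly measurable at $\eta=(H_N-1)/(N-1)$. By~\eqref{eq:K}, the threshold for stabilizer bases is $(1+o(1))\ln N/N$, the same to first order as for the set of all bases.
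\end{rmk}

\appendix
\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

\begin{proof}
The bound is trivial if $\mu_A>1/4$, so assume $\mu_A\le1/4$. Let $A$ be a coset of a subspace $V$ of dimension $r$. Choose subspaces $\{0\}=V^{(0)}\subset\cdots\subset V^{(r)}=V$ with $\dim V^{(t)}=t$, and let $\mathcal C_t$ be the set of cosets of $V^{(t)}$ in $A$. Write $\epsilon_C:=\Phi_C-1\ge0$, and define
\[
T_t:=\sum_{C\in\mathcal C_t}\epsilon_C,\qquad
S_t:=\sum_{C\in\mathcal C_t}\epsilon_C^2,\qquad
D_t:=\sum_{C\in\mathcal C_{t+1}}\epsilon_{C_0}\epsilon_{C_1},
\]
where $C_0,C_1\in\mathcal C_t$ are the two halves of $C$. All three quantities are determined by $Q|_{V^{(t)}}$. By~\eqref{eq:leaf}, $T_0$ is deterministic and $T_0\le2\mu_A\le1/2$.

By Lemma~\ref{lem:merge}, the sequence $T_t$ is nondecreasing, and $T_t-\sum_{u<t}D_u$ is a martingale. The same lemma gives $S_{t+1}\ge S_t+2D_t$. Expanding the square shows that $S_t+2D_t\le T_t^2$. Together these imply that, for $t<r$,
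\begin{equation}\label{eq:comp}
2\sum_{u\le t}D_u\le S_t+2D_t\le T_t^2.
\end{equation}

Let $\tau$ be the first $t$ with $T_t\ge1$, or $r$ if there is none. Put $Y:=\min\{T_r,1\}$. Then $Y\le T_\tau$, and $T_t\le Y$ for every $t<\tau$. Optional stopping and~\eqref{eq:comp} give
\[
\E Y\le\E T_\tau=T_0+\E\sum_{u<\tau}D_u\le T_0+\tfrac12\E Y^2.
\]
Since $T_0\le Y\le1$, we also have $Y^2\le(1+T_0)Y-T_0$. Combining the two inequalities,
\[
\E Y^2\le T_0^2+\frac{1+T_0}2\,\E Y^2\le T_0^2+\frac34\,\E Y^2.
\]
Thus $\E Y^2\le4T_0^2\le16\mu_A^2$. Finally, $0\le1-1/\Phi_A\le\min\{\Phi_A-1,1\}=Y$, which proves the lemma.
\end{proof}

\end{document}
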